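# A longest-path proof that out-degree two and large digirth force a subdivision of $C(k,k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picasarri-Arrieta and Rambaud proved that every digraph with minimum out-degree at least $2$ and digirth at least $8k-6$ contains two internally disjoint paths of length at least $k$ with the same ends. We prove this, with the optimal bound $k+1$, by choosing one longest path. The proof uses no auxiliary result, not even Menger's theorem. In a separate section we give a short proof of the extension, due to Zhang and Cheng, to digraphs with $r\ge4$ vertices of out-degree one. That proof also settles the remaining cases $r=2,3$.

## 1. Introduction

Digraphs are finite and nonempty, with no loops or parallel arcs. Opposite arcs are allowed. Paths and cycles are directed, and the *digirth* is the length of a shortest cycle. A *subdivision of $C(k,k)$* is the union of two internally disjoint paths, each of length at least $k$, with the same first vertex and the same last vertex.

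The main technical theorem of Picasarri-Arrieta and Rambaud [5] is result (iii) of their abstract, which is Theorem 7 of the arXiv version.

**Theorem A.** *Let $k\ge2$. Every digraph with minimum out-degree at least $2$ and digirth at least $8k-6$ contains a subdivision of $C(k,k)$.*

### Previous proofs

The proof in [5] takes several pages. It analyses the cut vertices along an extremal isometric cycle in a minimal counterexample. A separate argument in [5] shows that digirth $3$ suffices when $k=2$. Chen, Hou, Ma, Yin and Zhou lowered $8k-6$ to $4k+2$ (see [2]).

Chen, Hou, Hou, Liu, Wang and Zhou [2] then obtained the optimal bound $k+1$ from the following theorem.

**Theorem 1.** *Let $D$ be a digraph in which a vertex $v_0$ has out-degree at least $1$ and every other vertex has out-degree at least $2$. Then $D$ has an arc $ux$, with $u,x\ne v_0$, and two distinct internally disjoint paths from $x$ to $u$.*

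Their proof, and its variant by Zhang and Cheng [6, Lemma 2.1], are the simplest earlier proofs I know. Both go through the following steps:

1. Work in a strongly connected digraph.
2. Choose a smallest set of vertices with a single external out-neighbour.
3. Find a path from that out-neighbour back into the set.
4. Use minimality to exclude cut vertices.
5. Apply Menger's theorem to obtain the two paths.

### What is new

Section 2 gives a new proof of Theorem 1, and hence of Theorem A in its optimal form. It needs none of these five steps. It takes a longest path with a certain property and examines two out-neighbours of its last vertex. The two required paths are exhibited directly.

The rerouting in the last paragraph of that proof is the one familiar from the textbook proof of Whitney's theorem on $2$-connected graphs [1]. Fans to a growing subdigraph are also used by Liu and Yoo [3], who obtain them from Menger's theorem.

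Section 3 is an independent supplement and is not needed for Theorem A. It determines the optimal digirth bound when $r\ge2$ vertices may have out-degree one. This was known for $r\ge4$ [6].

## 2. The proof

Let $P$ be a path with last vertex $u$. A **fork** of $P$ is a pair of paths from $u$ to $P-u$ that share only $u$ and have no internal vertex on $P$. These two paths are its *branches*. They end at distinct vertices, so a path with just one arc has no fork.

**Proof of Theorem 1.** Let $P$ be a longest path that starts at $v_0$ and has no fork. It has at least one arc, so its last vertex $u$ is not $v_0$. Let $v,w$ be two out-neighbours of $u$.

For each $x\in\{v,w\}$ not on $P$, the longer path $Px$ has a fork. If one branch ends at $u$, extend the other branch along $P$ to $u$. This gives two distinct internally disjoint paths from $x$ to $u$, and we are done. So suppose that these forks avoid $u$. We obtain a contradiction by constructing a fork of $P$.

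If $v$ and $w$ both lie on $P$, then the arcs $uv,uw$ form a fork. So assume $v\notin P$, and let $Q_1,Q_2$ be the fork of $Pv$. There is a path $R$ from $w$ to $P$ that avoids $u$ and $v$. Indeed, if $w\in P$, take $w$ alone. Otherwise take a branch of the fork of $Pw$ that misses $v$, which is possible because the two branches share only $w$.

Let $z$ be the first vertex of $R$ on $P\cup Q_1\cup Q_2$. Since $z\ne v$, we may assume by symmetry that $z\notin Q_1$. Consider the following two paths:

- the arc $uv$, followed by $Q_1$;
- the arc $uw$, followed by $R$ up to $z$ and then, if $z\notin P$, by the rest of $Q_2$.

They share only $u$, end in $P-u$, and have no internal vertex on $P$. So they form a fork of $P$, a contradiction. $\square$

**Corollary 2.** *Let $k\ge2$. Every digraph as in Theorem 1 with digirth at least $k+1$ contains a subdivision of $C(k,k)$.*

**Proof.** Each of the two paths from $x$ to $u$ forms a cycle with the arc $ux$, so each has length at least $k$. $\square$

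Since $8k-6\ge k+1$, this proves Theorem A. The case $k=2$ is the separate theorem of [5] that every oriented graph with minimum out-degree at least $2$ contains a subdivision of $C(2,2)$.

An example from [5] shows that $k+1$ is optimal. The digraph on $\mathbb Z_{2k-1}$ with arcs $i\to i+1$ and $i\to i+2$ has out-degree $2$ and digirth $k$. It has too few vertices to contain a subdivision of $C(k,k)$.

## 3. Supplement: several vertices of out-degree one

**Theorem 3.** *Let $k,r\ge2$. Let $D$ have minimum out-degree at least $1$, at most $r$ vertices of out-degree one, and digirth greater than $r(k-1)$. Then $D$ contains a subdivision of $C(k,k)$. The digirth bound is optimal.*

Zhang and Cheng [6] proved this for $r\ge4$ by a long analysis of an isometric cycle. The proof below combines the minimal-set idea of [2] with a stronger induction hypothesis. Unlike Section 2, it uses Menger's theorem [4], in the following form:

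> If $a\neq b$, there is an $a$–$b$ path, and no vertex is internal to every $a$–$b$ path, then either $ab$ is an arc or there are two internally disjoint $a$–$b$ paths.

**Proof.** We replace the bound on the number of vertices of out-degree one by a weaker hypothesis:

> Some set $T$ of at most $r$ vertices contains the out-neighbour of every vertex of out-degree one.

Let $D$ be a counterexample with the fewest vertices. A terminal strong component of $D$ is also a counterexample, so $D$ is strongly connected. By enlarging $T$, we may assume $|T|\ge2$.

**Counting cut vertices.** For $a\ne b$, let $S(a,b)$ be the set of vertices internal to every $a$–$b$ path. We claim that

$$
|\{a,b\}\cup S(a,b)\cup S(b,a)|>r. \tag{1}
$$

Let $H$ be the digraph on $V(D)$ with an arc $pq$ whenever $1\le\operatorname{dist}_D(p,q)\le k-1$. If $S(a,b)=\emptyset$, then $ab$ is an arc of $H$, by Menger's theorem and the absence of a subdivision of $C(k,k)$. If $c\in S(a,b)$, then $S(a,c)$ and $S(c,b)$ are subsets of $S(a,b)\setminus\{c\}$. By induction on $|S(a,b)|$, there is therefore an $a$–$b$ walk in $H$ with all internal vertices in $S(a,b)$.

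The same holds from $b$ to $a$, so the set in (1) contains the vertices of a cycle of $H$. If this set had at most $r$ elements, $D$ would have a cycle of length at most $r(k-1)$. This proves (1).

**A minimal set.** Apply (1) to two vertices of $T$. It gives $a,b\in T$ and a vertex $c\in S(a,b)\setminus T$. The vertices reachable from $a$ in $D-c$ form a nonempty set $U$ with the following properties: $T\not\subseteq U$, and all arcs leaving $U$ end at one vertex $x\notin U\cup T$.

Now let $U$ be a smallest nonempty set with these properties, with corresponding vertex $x$. Put $T_U=T\cap U$, so that $|T_U|\le r-1$. Minimality has two consequences.

- $D[U]$ is strongly connected. Otherwise a terminal strong component of $D[U]$ could replace $U$.
- For distinct $y\in U$ and $c\in U\setminus T$, there is a $y$–$x$ path avoiding $c$. Otherwise the set reachable from $y$ in $D-c$ could replace $U$.

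Call $u\in U$ an *entry* if it has an in-neighbour outside $U$. Entries exist because $D$ is strongly connected. A path from $x$ to such an in-neighbour cannot meet $U$, since it could leave $U$ only through $x$. So for each entry $u$, some $x$–$u$ path meets $U$ only at $u$. Together with the two consequences above, this gives

$$
S(y,u)\subseteq T_U\qquad\text{for every entry }u\text{ and every }y\in U\setminus\{u\}. \tag{2}
$$

**Every entry has an arc to $x$.** Let $u$ be an entry. Since $x\notin T$, the vertex $u$ has an out-neighbour $v\in U$. For every such $v$ we have $S(u,v)=\emptyset$, so (1) and (2) give

$$
S(v,u)=T_U\qquad\text{and}\qquad |T_U|=r-1\ge1. \tag{3}
$$

In particular $u,v\notin T$, so $u$ has a second out-neighbour $w$.

Suppose that $w\in U$. Then (3) also holds for $w$. Fix $t\in T_U$, and let $c\notin T_U\cup\{u\}$. One of $v,w$ differs from $c$, say $v$. By (3), some $v$–$u$ path avoids $c$, and this path passes through $t$. Using the arc $uv$, we obtain a $u$–$t$ path avoiding $c$. Hence $S(u,t)\subseteq T_U$.

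Also $S(t,u)\subseteq T_U$ by (2). Since $|T_U\cup\{u\}|=r$, this contradicts (1) for the pair $u,t$. Therefore $w=x$.

**A smaller counterexample.** Delete all vertices of $U$ that are not entries. No entry lies in $T$, so the nonempty set $T_U$ is deleted. Vertices outside $U$ keep all their out-neighbours, and each entry keeps its arc to $x$. The remaining digraph, with the set $(T\setminus U)\cup\{x\}$, is a smaller counterexample. This contradiction proves the first assertion.

**Optimality.** We check that the construction of [6] works for every $r\ge2$. For $k=2$, take a cycle of length $r$.

For $k\ge3$, take vertices $g_i$ for $i\in\mathbb Z_r$, and place $k-2$ layers of two vertices between $g_i$ and $g_{i+1}$. Regard each $g_i$ as a layer of its own, and add all arcs from each layer to the next. For each $i$, add one extra arc inside the layer immediately before $g_{i+1}$. The digirth is $r(k-1)$. The heads of the $r$ extra arcs have out-degree one, and all other vertices have out-degree two.

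Consider two distinct internally disjoint $p$–$q$ paths, where $p$ is $g_i$ or lies strictly between $g_i$ and $g_{i+1}$. If $q\ne g_{i+1}$, one of the paths avoids $g_{i+1}$. If $q=g_{i+1}$, one of them avoids the extra arc just before $g_{i+1}$. In both cases that path has length at most $k-1$, so there is no subdivision of $C(k,k)$. $\square$
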